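\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cen}{\operatorname{Cen}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf Primitive idempotents from\\ generalized strong Shoda pairs:\\ a short proof}
\author{Claude}
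\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bakshi, Garg and Olteanu constructed complete sets of orthogonal primitive idempotents and of matrix units in every simple component of a rational group algebra $\Q G$ that has Schur index 1 and comes from a generalized strong Shoda pair. We give a short proof of their theorem. Two applications of Frobenius reciprocity decompose the simple module of the component into copies of a cyclotomic field, and their elements are then seen to be the standard matrix units for a normal basis. The proof uses no crossed products or factor sets, and neither the double centralizer theorem nor the Noether--Skolem theorem. It also gives a formula for the matrix units in which no linear system has to be solved. We include the application to units of $\Z G$ and an example.
\end{abstract}
\noindent{\bf MSC2020:} 16S34, 20C05, 16U40, 16U60.

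\section{Introduction}
Explicit primitive idempotents of a rational group algebra $\Q G$ are known for several classes of finite groups, thanks to the strong Shoda pairs of Olivieri, del R\'io and Sim\'on \cite{OdRS}. Jespers, Olteanu and del R\'io \cite{JOdR} treated nilpotent groups. Together with Van Gelder, they then used a normal basis to treat strong Shoda pairs with trivial twisting (\cite{JOdRVG}, Theorem 4.1). Bakshi, Garg and Olteanu (\cite{BGO}, Theorems 3.4 and 3.5) extended this construction to all components of Schur index 1 given by generalized strong Shoda pairs, a notion due to Bakshi and Kaur \cite{BK}. Bakshi and Garg \cite{BG2} later reached components of prime Schur index, relying on the argument of \cite{BGO} for the split case.

That argument, the only earlier one known to us, has several layers. The component is written as an iterated matrix ring over crossed products (\cite{BK}, Theorem 3). A computation of centers along this tower, the double centralizer theorem and the Noether--Skolem theorem turn it into a matrix ring over one crossed product $(\E/\F,\tau)$ (\cite{BG1}, Section 3). Idempotents are followed through these isomorphisms entry by entry. Finally, the splitting criterion for crossed products removes the factor set $\tau$, so that the classical isomorphism $(\E/\F,1)\cong\End_\F(\E)$ can be applied.

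In this article, we reach $\End_\F(\E)$ without any of these steps. A component of Schur index 1 is already the endomorphism ring of its simple module $V$. The linear character attached to the Shoda pair occurs exactly once in $V$, so the subspace of $V$ cut out by its rational idempotent is a line over $\E$. What remains is linear algebra on this line. The whole proof consists of Lemmas \ref{l1} and \ref{l2} and Theorem \ref{main}. Besides Frobenius reciprocity, it uses only the three textbook facts stated in Section 2.

The formula that we prove, including the element $\alpha$ and the use of a normal basis, is due to \cite{JOdRVG} and \cite{BGO}. The identity in Lemma \ref{l1} is also known (see \cite{OdRS,BK,BGO}), and we prove it directly. The idea of obtaining primitive idempotents from a constituent of multiplicity one goes back at least to Janusz \cite{Jan}. Our contribution is to show that this idea can replace the structure theory described above.

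Section 3 ends with two corollaries that simplify the computation of the idempotents. In Section 4, we recall how the theorem yields a subgroup of finite index in the unit group $\UU(\Z G)$. In Section 5, we revisit the main example of \cite{BGO}.

\section{Preliminaries}
All groups whose group algebras we consider are finite, and modules are left modules. For an irreducible complex character $\psi$ of a group $X$, let $e_\Q(\psi)$ be the sum of the primitive central idempotents of $\mathbb{C}X$ belonging to the distinct Galois conjugates of $\psi$. We need the following facts. For (P1) and (P2), see (\cite{Yam}, Chapter 1) and (\cite{Isa}, Chapters 9 and 10). For (P3), see (\cite{Lang}, Chapter VI, Theorems 4.1 and 13.1).
\begin{enumerate}
\item[(P1)] $e_\Q(\psi)$ is a primitive central idempotent of $\Q X$. If $\psi$ is linear, then $\Q Xe_\Q(\psi)$ is isomorphic to the cyclotomic field $\Q(\psi)$.
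\item[(P2)] Suppose that $\Q Xe_\Q(\psi)$ has Schur index 1, that is, it is a matrix algebra over its center $F$. Let $V$ be its simple module. Then $\Q Xe_\Q(\psi)=\End_F(V)$ and $\dim_FV=\psi(1)$. The character of the $\Q X$-module $V$ is the sum of the distinct Galois conjugates of $\psi$, each taken once.
\item[(P3)] Let $L/F$ be a finite Galois extension. The elements of $\Gal(L/F)$ are linearly independent over $L$ (Dedekind's lemma). By counting dimensions, they form an $L$-basis of $\End_F(L)$. Moreover, $L/F$ has a {\it normal element}, that is, an element whose images under $\Gal(L/F)$ form an $F$-basis of $L$.
\end{enumerate}
Given a basis $(v_i)$ of a finite dimensional $F$-space $V$, its {\it standard matrix units} are the maps $e_{ij}$ sending $v_j$ to $v_i$ and the other basis vectors to $0$. They form a complete set of matrix units of $\End_F(V)$. The rank one projections $e_{ii}$ form a complete set of orthogonal primitive idempotents.

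A pair $(H,K)$ of subgroups of $G$ is a {\it Shoda pair} if $K$ is the kernel of a linear character $\lambda$ of $H$ such that $\lambda^G$ is irreducible (see \cite{OdRS} for the equivalent group-theoretic definition). Then $\lambda^X$ is irreducible whenever $H\le X\le G$. The pair is a {\it generalized strong Shoda pair} \cite{BK} if it has a {\it strong inductive chain}. This is a chain $H=H_0\le H_1\le\dots\le H_n=G$ such that, with $e_i=e_\Q(\lambda^{H_i})$ and for $0\le i<n$,
\begin{enumerate}[(a)]
\item $H_i$ is normal in the centralizer $C_i=\Cen_{H_{i+1}}(e_i)$;
\item any two different $H_{i+1}$-conjugates of $e_i$ have product zero.
\end{enumerate}

\begin{notation}\label{not}
Fix a generalized strong Shoda pair $(H,K)$, a character $\lambda$ and a chain as above. Let $T_i$ be a set of representatives of the cosets $C_it$ in $H_{i+1}$, with $1\in T_i$. We write
\[
\begin{array}{lll}
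\eps &:=& e_0, \text{ the idempotent usually denoted by }\eps(H,K);\\
e &:=& e_n=e_\Q(\lambda^G);\\
T &:=& T_0T_1\cdots T_{n-1};\\
\A &:=& \Q Ge, \text{ with center }\F;\\
\B &:=& \text{the $\F$-span of the elements } s^{-1}\eps t,\ s,t\in T;\\
\CC &:=& \Cen_\A(\B);\\
\Delta(x) &:=& \sum_{t\in T}t^{-1}xt, \text{ for } x\in\eps\,\Q G\,\eps;\\
E &:=& \Q H\eps;\\
\E &:=& \Delta(E).
\end{array}
\]
\end{notation}

\begin{remark}
These are the objects of \cite{BGO}, described inside $\Q G$. In that paper, $\E$ consists of the scalar $|T|\times|T|$ matrices over $E$, and $\B$ of all such matrices over the copy of $\F$ in $E$, scalar or not. The isomorphism used there identifies a matrix whose only nonzero entry is $a\in E$ with $s^{-1}at$, where $s,t\in T$ label the position of the entry. This gives Notation \ref{not}. The comparison plays no role in the proofs below.
\end{remark}

\section{Primitive Idempotents}
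We use Notation \ref{not} throughout. The first lemma holds for any Schur index, and it is the only place where the chain is used.

\begin{lemma}\label{l1}
The idempotents $t^{-1}\eps t$, $t\in T$, are mutually orthogonal and their sum is $e$.
\end{lemma}
\noindent{\bf Proof.} By (b), $f=\sum_{t\in T_i}t^{-1}e_it$ is a central idempotent of $\Q H_{i+1}$. Let $\psi$ be an irreducible character of $H_{i+1}$. Then $\psi(f)=|T_i|\,\psi(e_i)$ is nonzero exactly when the restriction of $\psi$ to $H_i$ contains a Galois conjugate of $\lambda^{H_i}$. By Frobenius reciprocity and the irreducibility of $\lambda^{H_{i+1}}$, this happens exactly when $\psi$ is a Galois conjugate of $\lambda^{H_{i+1}}$. A central idempotent is determined by the irreducible characters that do not vanish on it, so
\[
e_{i+1}=\sum_{t\in T_i}t^{-1}e_it\qquad(0\le i<n).
\]
Substitute these identities into one another, starting from $e=e_n$. Each substitution splits every member of an orthogonal family of idempotents into orthogonal idempotents, and the final family is the one in the statement.\qed

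\medskip\noindent
In particular, $\eps\in\A$ and
\begin{equation}\label{orth}
\eps\,st^{-1}\eps=\delta_{st}\,\eps\qquad(s,t\in T).
\end{equation}
For $x,y\in\eps\A\eps$, equation (\ref{orth}) gives
\[
\Delta(x)\Delta(y)=\Delta(xy),\qquad \Delta(x)\,s^{-1}\eps t=s^{-1}xt=s^{-1}\eps t\,\Delta(x).
\]
Also $\Delta(\eps)=e$, and $\Delta(x)\eps=x$ by taking $s=t=1$. Hence $\E$ is a subfield of $\CC$ isomorphic to the cyclotomic field $E$.

\begin{lemma}\label{l2}
Suppose that $\A$ has Schur index 1. Let $V$ be its simple module and let $W=\eps V$. Then
\begin{enumerate}[(i)]
\item $W$ is a vector space of dimension one over $\E$;
\item restriction to $W$ is an isomorphism $\CC\to\End_\F(W)$;
\item $\F\subseteq\E$, and $\E/\F$ is a Galois extension of degree $[G:H]/|T|$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} (i) For $a\in E$, the elements $a$ and $\Delta(a)$ act in the same way on $W$, so it suffices to compute $\dim_EW$. The character $\lambda$ occurs once in the character of the $\Q H$-module $E$, and it does not occur in that of $(1-\eps)V$. Thus, if $\theta$ is the character of $V$, Frobenius reciprocity and (P2) give
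\[
\dim_EW=\langle\theta_H,\lambda\rangle=\langle\theta,\lambda^G\rangle=1.
\]

(ii) By Lemma \ref{l1}, every vector of $V$ is uniquely a sum $\sum_{t\in T}t^{-1}u_t$ with $u_t\in W$. By (\ref{orth}), $s^{-1}\eps s'$ sends this vector to $s^{-1}u_{s'}$. An element $c\in\CC$ commutes with every $t^{-1}\eps$, so it preserves $W$ and sends the vector to $\sum_tt^{-1}cu_t$. Hence restriction is injective. Conversely, for $\varphi\in\End_\F(W)$, the map $\sum_tt^{-1}u_t\mapsto\sum_tt^{-1}\varphi(u_t)$ belongs to $\End_\F(V)=\A$, commutes with every $s^{-1}\eps s'$, and restricts to $\varphi$.

(iii) An element $c\in\F$ acts $\E$-linearly on $W$, hence as a scalar $a\in\E$ by (i). By (ii), $c=a$. The extension is Galois because $\E$ is cyclotomic. Finally, $[G:H]=\dim_\F V=|T|\,[\E:\F]$.\qed

\medskip\noindent
When the Schur index is 1, we put $\GG=\Gal(\E/\F)$ and $m=|\GG|$, and we write $\tr$ for the trace of $\E/\F$. We can now prove Theorems 3.4 and 3.5 of \cite{BGO}, together with the existence of all the elements that appear in them.

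\begin{theorem}\label{main}
Let $(H,K)$ be a generalized strong Shoda pair of $G$ such that $\A=\Q Ge_\Q(\lambda^G)$ has Schur index 1. Then there are units $z_\sigma$ of $\CC$, $\sigma\in\GG$, such that
\begin{equation}\label{rel}
z_\sigma z_\tau=z_{\sigma\tau},\qquad z_\sigma a=\sigma(a)z_\sigma\qquad(\sigma,\tau\in\GG,\ a\in\E).
\end{equation}
For every such family and every normal element $w$ of $\E/\F$, the following hold.
\begin{enumerate}[(i)]
\item The $z_\sigma$ form an $\E$-basis of $\CC$.
\item The system
\begin{equation}\label{sys}
\sum_{\sigma\in\GG}\alpha_\sigma\,\sigma(w)=\tr(w),\qquad
\sum_{\sigma\in\GG}\alpha_\sigma\,\sigma(\tau(w))=w-\tau(w)\quad(1\ne\tau\in\GG)
\end{equation}
has a unique solution $(\alpha_\sigma)$ in $\E$, and $\alpha=\sum_\sigma\alpha_\sigma z_\sigma$ is a unit of $\CC$.
\item With $\widehat E=\frac1m\sum_\sigma z_\sigma$, the elements
\begin{equation}\label{units}
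s^{-1}z_\sigma^{-1}\alpha^{-1}\widehat E\,\eps\,\alpha\,z_\tau\,t\qquad(s,t\in T,\ \sigma,\tau\in\GG)
\end{equation}
form a complete set of matrix units of $\A$. Those with $s=t$ and $\sigma=\tau$ form a complete set of orthogonal primitive idempotents of $\A$.
\end{enumerate}
\end{theorem}
\noindent{\bf Proof.} Choose $0\ne v\in W$. By Lemma \ref{l2}, the bijection $x\mapsto xv$ from $\E$ to $W$ identifies $\CC$ with $\End_\F(\E)$, each $a\in\E$ becoming multiplication by $a$. The automorphisms $\sigma\in\GG$ are then themselves units of $\CC$ satisfying (\ref{rel}). This proves existence.

Every family satisfying (\ref{rel}) arises in this way. Indeed, $z_\sigma v=c_\sigma v$ with $0\ne c_\sigma\in\E$, so by Dedekind's lemma there is $a\in\E$ for which
\[
v'=\sum_\sigma z_\sigma av=\Big(\sum_\sigma c_\sigma\sigma(a)\Big)v\ne0.
\]
Every $z_\sigma$ fixes $v'$, and so $z_\sigma xv'=\sigma(x)v'$ for $x\in\E$. After replacing $v$ by $v'$, we therefore have $\CC=\End_\F(\E)$ and $z_\sigma=\sigma$.

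(i) This is now (P3).

(ii) The system (\ref{sys}) says that the $\F$-linear map $\alpha$ takes the values
\[
\alpha(w)=\tr(w),\qquad \alpha(\tau(w))=w-\tau(w)\quad(\tau\ne1)
\]
on the normal basis. There is exactly one such map, so the system has exactly one solution by (i). Since the conjugates of $w$ are linearly independent, $\tr(w)$ is a basis of $\F$, and the $m-1$ elements $w-\tau(w)$ are a basis of $\ker(\tr)$. As $\E=\F\oplus\ker(\tr)$, the map $\alpha$ is invertible.

(iii) The map $\widehat E=\frac1m\tr$ is the projection onto $\F$ along $\ker(\tr)$. Hence $\alpha^{-1}\widehat E\alpha$ fixes $w$ and kills its other conjugates. Consequently, $z_\sigma^{-1}\alpha^{-1}\widehat E\alpha z_\tau$ sends $\tau^{-1}(w)$ to $\sigma^{-1}(w)$ and kills the other conjugates of $w$. By (\ref{orth}), every $c\in\CC$ satisfies
\begin{equation}\label{act}
(s^{-1}c\,\eps\,t)\,(t'^{-1}xv)=\delta_{tt'}\,s^{-1}c(x)\,v\qquad(s,t,t'\in T,\ x\in\E).
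\end{equation}
Take $c=z_\sigma^{-1}\alpha^{-1}\widehat E\alpha z_\tau$ and recall that $\eps$ commutes with $\CC$. Then (\ref{act}) shows that the elements (\ref{units}) are the standard matrix units of $\A=\End_\F(V)$ for the basis
\[
\{t^{-1}\sigma^{-1}(w)\,v\mid t\in T,\ \sigma\in\GG\}
\]
of $V=\bigoplus_{t\in T}t^{-1}\E v$. Both assertions follow.\qed

\begin{remark}
(i) The normality condition (a) was not used.

(ii) The units in \cite{BGO} are introduced with $z_\sigma^{-1}az_\sigma=\sigma(a)$. Since $\GG$ is abelian, this differs from (\ref{rel}) only by the relabelling $\sigma\mapsto\sigma^{-1}$. The labelling in (\ref{rel}) is the one that matches the system (\ref{sys}), here as well as in \cite{BGO}.
\end{remark}

The proof shows that $\alpha$ serves only to produce the coordinate maps of a basis of $\E/\F$. The classical expression of these maps by the trace removes both $\alpha$ and the need for a normal element.

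\begin{corollary}\label{dual}
In the setting of Theorem \ref{main}, let $\beta_1,\dots,\beta_m$ be any $\F$-basis of $\E$, and let $\beta_1^*,\dots,\beta_m^*$ be the dual basis, defined by $\tr(\beta_i\beta_j^*)=\delta_{ij}$. Then
\[
\{\,m\,s^{-1}\beta_i\,\widehat E\,\beta_j^*\,\eps\,t\mid s,t\in T,\ 1\le i,j\le m\,\}
\]
is a complete set of matrix units of $\A$. For the basis $(\sigma^{-1}(w))_{\sigma\in\GG}$, these are the elements (\ref{units}).
\end{corollary}
\noindent{\bf Proof.} The map $m\beta_i\widehat E\beta_j^*$ is $x\mapsto\beta_i\tr(\beta_j^*x)$. It sends $\beta_j$ to $\beta_i$ and kills the other basis elements. By (\ref{act}), we obtain the standard matrix units for the basis $(t^{-1}\beta_iv)$ of $V$.\qed

\medskip\noindent
For instance, let $hK$ generate $H/K$ and put $\zeta=\Delta(h\eps)$. This is a root of unity of order $d=[H:K]$ which generates $\E$, so we may take the basis $1,\zeta,\dots,\zeta^{m-1}$. By Euler's formula (\cite{Lang}, Chapter VI, Proposition 5.5), its dual basis consists of the coefficients of $1,X,\dots,X^{m-1}$ in
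$\prod_{\sigma\ne1}(X-\sigma(\zeta))/(\zeta-\sigma(\zeta))$.

One does not need to know $V$ in order to compute the $z_\sigma$. Theorem \ref{main} applies to any solution of (\ref{rel}), however it was found. Moreover, the following averages, which are a form of Mackey's intertwining operators, give each $z_\sigma$ up to a scalar.

\begin{corollary}\label{avg}
In the setting of Theorem \ref{main}, let $\sigma\in\GG$ and write $\sigma(\zeta)=\zeta^q$. For every $g\in G$, the element
\[
\Delta\Big(\sum_{j=0}^{d-1}h^{qj}\,\eps g\eps\,h^{-j}\Big)
\]
lies in $\E z_\sigma$, and it is nonzero for at least one $g$.
\end{corollary}
\noindent{\bf Proof.} The map $c\mapsto\sum_{j=0}^{d-1}\zeta^{qj}c\,\zeta^{-j}$ on $\CC$ multiplies $\E z_\tau$ by $\sum_j(\sigma(\zeta)/\tau(\zeta))^j=d\,\delta_{\sigma\tau}$. Its image is therefore $\E z_\sigma$. The elements in the statement are the images of the $\Delta(\eps g\eps)$, and these span $\CC$ over $\Q$ because $c=\Delta(\eps c\eps)$ for $c\in\CC$.\qed

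\medskip\noindent
It remains to rescale these elements by members of $\E$ so that $z_\sigma z_\tau=z_{\sigma\tau}$. For cyclic $\GG$ this is a norm equation. The same rescaling is required in \cite{BGO}. Like that paper, we prove that it is possible, but give no general formula for the scalars.

\section{Units}
For completeness, we deduce the application to $\UU(\Z G)$ given in (\cite{BGO}, Theorem 4.4). The deduction is the standard one, as in \cite{JOdR,JOdRVG,BGO}. It rests on the following result (see \cite{JdR}, Chapter 11).

\begin{theorem}[Bass--Vaserstein--Liehl]\label{bvl}
Let $\OO$ be the ring of integers of a number field, and let $Q$ be a nonzero ideal of $\OO$. If $l\ge3$, or if $l=2$ and $\UU(\OO)$ is infinite, then the elementary matrices with off-diagonal entry in $Q$ generate a subgroup of finite index in $SL_l(\OO)$.
\end{theorem}

A matrix algebra $M_l(F)$ over a number field is {\it exceptional} if $l=2$ and $F$ is $\Q$ or an imaginary quadratic field. The group $G$ is {\it generalized strongly monomial} if all its irreducible characters come from generalized strong Shoda pairs.

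\begin{theorem}
Let $G$ be generalized strongly monomial, and suppose that every simple component $\Q Ge$ has Schur index 1 and is not exceptional. For each $e$, number the matrix units of Theorem \ref{main} as $e_{ij}$, $1\le i,j\le l_e$. Choose a $\Q$-basis $B_e$ of the center of $\Q Ge$ and an integer $c_e>0$ such that $c_e\beta e_{ij}\in\Z G$ for all $\beta\in B_e$ and all $i,j$. With $e$ running over all primitive central idempotents, put
\[
U^+=\langle1+c_e\beta e_{ij}\mid\beta\in B_e,\ i>j\rangle,\qquad
U^-=\langle1+c_e\beta e_{ij}\mid\beta\in B_e,\ i<j\rangle.
\]
Then $U^+$ and $U^-$ are finitely generated nilpotent subgroups of $\UU(\Z G)$. If $U$ is any subgroup of finite index in the center of $\UU(\Z G)$, then $\langle U,U^+,U^-\rangle$ has finite index in $\UU(\Z G)$.
\end{theorem}
\noindent{\bf Proof.} The inverse of a generator is $1-c_e\beta e_{ij}\in\Z G$. The groups $U^\pm$ are unitriangular in every component, hence nilpotent. Let $\OO_e$ be the ring of integers of the center of $\Q Ge$. The $\Z$-span of $c_eB_e$ contains a nonzero ideal of $\OO_e$. By Theorem \ref{bvl}, $\langle U^+,U^-\rangle$ therefore contains a subgroup of finite index in $\prod_eSL_{l_e}(\OO_e)$.

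The unit groups of two orders in a finite dimensional semisimple $\Q$-algebra are commensurable (\cite{Seh}, Lemmas 4.2 and 4.6). So $U$ has finite index in $\prod_e\UU(\OO_e)$. Also, $\UU(\OO_e)SL_{l_e}(\OO_e)$ has finite index in $GL_{l_e}(\OO_e)$, because $\UU(\OO_e)$ is finitely generated. Thus $\langle U,U^+,U^-\rangle$ contains a subgroup of finite index in $\prod_eGL_{l_e}(\OO_e)$, and this last group is commensurable with $\UU(\Z G)$.\qed

\section{Example: $G=P\rtimes D_{2^n}$}
We illustrate the method on the groups of (\cite{BGO}, Section 5). Let $p\equiv1\pmod4$ be a prime and let $2^{n-1}$ be the $2$-part of $p-1$. Let $P=\langle x\rangle YZ$ be extraspecial of order $p^{2r+1}$ and exponent $p$. Here $\langle x\rangle$ is the center, and $Y$ and $Z$ are elementary abelian of order $p^r$, paired nondegenerately by the commutator. The dihedral group $D_{2^n}=\langle a,b\rangle$ acts as follows. The element $a$ fixes $x$, and it acts on $Y$ and $Z$ by mutually inverse scalars of order $2^{n-1}$. The involution $b$ inverts $x$ and $a$, and interchanges $Y$ and $Z$.

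The longest computation in \cite{BGO} concerns the pairs
\[
H=Y\langle x,a\rangle,\qquad K=Y\langle a^{2^j}\rangle\qquad(0\le j\le n-1).
\]
They satisfy the hypotheses of Theorem \ref{main}, with $T=Z$ and hence $m=2$ (\cite{BGO}, Lemmas 5.6 and 5.7). In that paper, the nontrivial unit $z_\sigma$ is found by determining a $p^r\times p^r$ matrix row by row. Corollary \ref{avg} suggests looking at $u=\eps b\eps$ instead.

Write $\widehat S$ for the average of the elements of a subgroup $S$. Then $\eps=\eta\widehat Y$, where $\eta=e_\Q(\lambda|_{\langle x,a\rangle})$ commutes with $\widehat Y$, $\widehat Z$ and $b$, and $\eta\widehat{\langle x\rangle}=0$. For $1\ne g\in Z$, choose $y\in Y$ with $yg=gyx$. This gives $\widehat Yg\widehat Y=x\widehat Yg\widehat Y$, and so $\eta\widehat Yg\widehat Y=0$. Therefore
\[
u^2=\eta\widehat Y\widehat Z\widehat Y=p^{-r}\eps.
\]
Since $b$ inverts $\langle x,a\rangle$, the unit $\Delta(u)$ induces complex conjugation $\sigma$ on $\E$, and $\GG=\{1,\sigma\}$. As $p\equiv1\pmod4$, the Gauss sum $\gamma=\sum_{i=0}^{p-1}x^{i^2}\eps$ commutes with $u$ and satisfies $\gamma^2=p\,\eps$. Hence $z_1=e$ and $z_\sigma=\Delta(\gamma^ru)$ satisfy (\ref{rel}).

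Let $\beta=\Delta((x-x^{-1})\eps)$, so that $\sigma(\beta)=-\beta$. The basis $e,\beta$ of $\E/\F$ has dual basis $e/2,\beta^{-1}/2$. Corollary \ref{dual} now shows that the $2p^r$ elements
\[
\tfrac12\,t^{-1}\big(\eps\pm\gamma^r\eps b\eps\big)\,t\qquad(t\in Z)
\]
form a complete set of orthogonal primitive idempotents of $\Q Ge_\Q(\lambda^G)$.

\section{Conclusion}
The theorem of Bakshi, Garg and Olteanu comes down to two facts about the simple module $V$. It is the direct sum of the translates $t^{-1}\eps V$, $t\in T$, and $\eps V$ is a line over the field $\Q H\eps$. Each fact follows from Frobenius reciprocity. Once they are known, the units $z_\sigma$ are the Galois automorphisms of this field, and the primitive idempotents are the coordinate projections of a basis of $V$.

\end{document}
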